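\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{rems}{Remarks}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
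\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An exact spectral flow formula for nonunital spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey, Gayral, Phillips, Rennie and Sukochev expressed the odd index pairing of a smoothly summable nonunital spectral triple as the residue of an integral along a path of possibly non-Fredholm operators. We show that the integral itself equals the index, up to normalisation. This holds for every semifinite spectral triple, and for every bounded lower semicontinuous weight for which the integral converges absolutely. For paths with arbitrary endpoints, the integral defines a path independent function of the spectral level. This function is the index of the pair of endpoint spectral projections at almost every level where their difference is compact. An example shows that the formula fails for general Borel weights.
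\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The spectral flow of a path of self-adjoint Fredholm operators can often be computed by integrating a one form. For unital spectral triples such formulas are due to Getzler \cite{G} and to Carey and Phillips \cite{CP}, and they were extended to more general Fredholm paths in \cite{W,CPS}. For an operator $\D$ with compact resolvent, Azamov, Carey and Sukochev \cite{ACS} explained why so many one forms give the same answer: the spectral shift function of $\D$ and $u\D u^*$ is constant.

In a nonunital spectral triple $(\A,\HH,\D)$ the resolvent need not be compact. Let $u$ be a unitary over the unitisation $\A^\sim$, and put
$$
V=u[\D,u^*],\qquad \D_t=\D+tV,\qquad P=\chi_{[0,\infty)}(\D).
$$
The Toeplitz operator $PuP$ is Breuer--Fredholm, although the essential spectrum of each $\D_t$ may be all of $\R$. For smoothly summable triples, Carey, Gayral, Phillips, Rennie and Sukochev \cite{CGPRS} proved that
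\begin{equation}\label{old}
\Index_\tau(PuP)={\rm Res}_{z=0}\int_0^1\tau\big(V(1+\D_t^2)^{-1/2-z}\big)\,dt .
\end{equation}
Their argument starts from the local index formula of \cite{CGRS}. It therefore needs a pseudodifferential calculus, and it determines only a residue. They left open the definition and computation of spectral flow when the endpoints are not unitarily equivalent.

This paper contains three results. The first (Theorem \ref{thm:triple}) replaces \eqref{old} by the identity
\begin{equation}\label{new}
\int_0^1\tau\big(f(\D_t)^{1/2}\,V f(\D_t)^{1/2}\big)\,dt=\Index_\tau(PuP)\int_\R f(\lambda)\,d\lambda .
\end{equation}
Here the spectral triple is arbitrary and $f\geq0$ is any bounded lower semicontinuous function. The only hypothesis is that the trace norm of the operator on the left is integrable in $t$. In particular, the integral in \eqref{old} is exactly $\sqrt\pi\,\Gamma(z)\Gamma(z+1/2)^{-1}\Index_\tau(PuP)$.

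The second result (Theorem \ref{thm:main}) concerns paths with arbitrary endpoints. The integral then has the form $\int f\xi$, where $\xi$ depends only on the endpoints. At almost every level $\lambda$ where the endpoint spectral projections for $[\lambda,\infty)$ have compact difference, $\xi(\lambda)$ is their relative index. This includes levels in the essential spectrum. At other levels $\xi$ is still defined, but it need not be an index.

It is natural to expect \eqref{new} for every Borel function $f$ for which the left side converges absolutely. The third result (Theorem \ref{thm:counter}) shows that this is false. There is a spectral triple with $\Index(PuP)=1$, and a compact set $B$ of positive measure, such that $\chi_B(\D_t)=0$ for all $t\in[0,1]$.

The function $\xi$ is a spectral shift function, written in the averaged form of Birman and Solomyak \cite{BS}. Azamov and Sukochev \cite{AS} constructed it from the one form, under a one-sided trace class condition imposed on a whole affine space of operators. For non-Fredholm paths, the papers \cite{CGK,CLPS,FuK} relate the integral of the one form to regularised indices of the suspension $d/dt+\D_t$. The problem of interpreting it as spectral flow is raised in \cite{CGK}. For $\B(\HH)$, Gesztesy and Makarov \cite{GM} wrote $\xi$ as an average of indices of auxiliary projections. Pushnitski \cite{Pu} compared $\xi$ with the index of the spectral projections themselves, using smooth scattering theory on the absolutely continuous spectrum. We make no assumption on the spectral type.

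Our proof has two steps. First we conjugate the path so that, in a given spectral window, it becomes a trace class perturbation. The conjugation is the quasi-adiabatic continuation of Hastings and Wen \cite{HW,BMNS}. Then we treat trace class perturbations by Lebesgue differentiation, using an approximate form of the identities of Avron, Seiler and Simon \cite{ASS}.

The paper is arranged as follows. Section \ref{sec:prelim} collects background and describes the affine space in which our paths lie. It also shows that the convergence hypothesis can be checked at the initial operator alone. Section \ref{sec:ex} contains the counterexamples and can be read independently. In Section \ref{sec:sf} we state and prove the spectral flow formulas and recover \eqref{old}.

\section{Technical preliminaries}\label{sec:prelim}

\subsection{Background material}

Let $\HH$ be a separable Hilbert space and $\N\subset\B(\HH)$ a von Neumann algebra with a faithful normal semifinite trace $\tau$. We write $\K$ for the norm closed ideal generated by the projections of finite trace. We write $\LL^p$ for the set of $T\in\N$ with $\|T\|_p=\tau(|T|^p)^{1/p}<\infty$.

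Let $\mu_s(T)$ denote the generalised singular values \cite{FK}. Then $\|T\|_1=\int_0^\infty\mu_s(T)\,ds$, we have $\mu_{r+s}(S+T)\le\mu_r(S)+\mu_s(T)$, and $T\in\K$ if and only if $\mu_s(T)\to0$ as $s\to\infty$. We also use the norm of $L^1+L^\infty$,
$$
\|T\|_+=\int_0^1\mu_s(T)\,ds=\sup\{|\tau(TY)|:\ \|Y\|\le1,\ \|Y\|_1\le1\}.
$$
It is dominated by $\|T\|$ and by $\|T\|_1$. Since $\LL^1$ is separable in $\|\cdot\|_1$ and norm dense in $\K$, the ideal $\K$ is separable in $\|\cdot\|_+$.

Operator integrals are taken weakly. Each of the norms $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_+$ is the supremum of the moduli of countably many normal functionals. So the norms of a weakly measurable function are measurable, and they satisfy the triangle inequality for integrals. The trace commutes with an integral when the trace norm is integrable.

\begin{definition}
An odd semifinite spectral triple $(\A,\HH,\D)$ consists of a $*$-algebra $\A\subset\N$ and a self-adjoint operator $\D$ affiliated with $\N$ such that each $a\in\A$ preserves $\dom\D$, has bounded commutator with $\D$, and satisfies $a(\D+i)^{-1}\in\K$.
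\end{definition}

When we use matrices over $\A^\sim$, we keep the symbols $\N,\tau,\D$ for their amplifications.

Let $\F$ be the set of smooth real functions $\phi$ with $\phi'$ compactly supported. For $\phi\in\F$ write $\phi'(x)=\int\kappa(s)e^{isx}ds$, with $\kappa$ a Schwartz function. Duhamel's formula gives, for self-adjoint $S,T$,
\begin{equation}\label{duh}
\phi(S)Y-Y\phi(T)=\int_\R\kappa(s)\int_0^1e^{irsS}(SY-YT)e^{i(1-r)sT}\,dr\,ds .
\end{equation}
We use this when $S,T,Y\in\N$, and when $Y=1$ and $S-T\in\N$. In each of the three norms above, the left side is at most $\|\kappa\|_{L^1}$ times the norm of $SY-YT$.

If $S_t$ is a norm $C^1$ path of bounded perturbations of $S_0$, then \eqref{duh} shows that $\phi(S_t)$ is norm $C^1$. Its derivative is $d\phi_{S_t}(\dot S_t)$, where
$$
d\phi_S(Y)=\int_\R\kappa(s)\int_0^1e^{irsS}Ye^{i(1-r)sS}\,dr\,ds .
$$
The map $d\phi_S$ commutes with left and right multiplication by spectral projections of $S$. It is bounded on $\LL^1$, where $\tau(d\phi_S(Y))=\tau(\phi'(S)Y)$. Suppose that $E$ is the spectral projection of $S$ for a compact interval near which $\phi'$ equals a constant $c$. Differentiating $\phi(SE+rEYE)$ on $E\HH$ at $r=0$, for self-adjoint $Y$, we get
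\begin{equation}\label{flat}
d\phi_S(EYE)=c\,EYE\qquad(Y\in\N).
\end{equation}
A function $\phi\in C_c^\infty(\R)$ can be expanded as $\sum_n c_n\big(\frac{x-i}{x+i}\big)^n$ with $\sum|nc_n|<\infty$. Hence
\begin{equation}\label{cayley}
\|\phi(S)-\phi(T)\|_1\le C_\phi\|(S+i)^{-1}-(T+i)^{-1}\|_1 .
\end{equation}

Finally we recall Krein's theorem in its semifinite form \cite{CaPi,ADS}. If $H_0,H_1\in\N$ are self-adjoint and $H_1-H_0\in\LL^1$, then there is a real function $\xi_{H_1,H_0}\in L^1(\R)$ with
\begin{equation}\label{krein}
\tau\big(\phi(H_1)-\phi(H_0)\big)=\int_\R\phi'(\lambda)\,\xi_{H_1,H_0}(\lambda)\,d\lambda\qquad(\phi\in\F).
\end{equation}

\subsection{An affine space of perturbations}

Let $\D$ be a self-adjoint operator affiliated with $\N$. It may be bounded.

\begin{definition}
A path $\D_t=\D+A_t$, $t\in[0,1]$, is \emph{admissible} if $A_t$ is a norm $C^1$ path of self-adjoint elements of $\N$ with $A_0=0$, and $(\D_t+i)^{-1}-(\D+i)^{-1}\in\K$ for all $t$. We write
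$$
\dot\D_t=\dot A_t,\qquad E_t(B)=\chi_B(\D_t),\qquad P_t(\lambda)=E_t([\lambda,\infty)).
$$
\end{definition}

\begin{lemma}\label{lem:affine}
The self-adjoint $A\in\N$ with $(\D+A+i)^{-1}-(\D+i)^{-1}\in\K$ form a real vector space. For such $A$ and every $\phi\in\F$ we have $\phi(\D+A)-\phi(\D)\in\K$.
\end{lemma}

\begin{proof}
Put $R=(\D+i)^{-1}$ and $R_A=(\D+A+i)^{-1}$. Then $R_A-R=-(1-R_AA)RAR$, and $1-R_AA$ has inverse $1+RA$. So the condition is equivalent to $RAR\in\K$, which is linear in $A$.

By the Stone--Weierstrass theorem, $g(\D+A)-g(\D)\in\K$ for $g\in C_0(\R)$. Apply this to $g=\phi-\phi_r$, where $\phi_r(x)=\phi(x/r)$. By \eqref{duh}, $\|\phi_r(\D+A)-\phi_r(\D)\|\le C_\phi\|A\|/r$. Now let $r\to\infty$.
\end{proof}

The next result transports summability along a path, with no smoothness assumption.

\begin{prop}\label{prop:base}
Let $\D_t$ be admissible, and let $G\in\N$ satisfy $\pm\dot\D_t\le G^*G$ for all $t$. For a bounded Borel function $f\ge0$ put $f^\sharp(x)=\sup\{f(y):|y-x|<2\|G\|^2+2\}$. Then
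$$
\big\|f(\D_t)^{1/2}\dot\D_tf(\D_t)^{1/2}\big\|_1\le\tau\big(Gf(\D_t)G^*\big)\le C\,\tau\big(Gf^\sharp(\D)G^*\big),
$$
where $C$ depends only on $\|G\|$.
\end{prop}

\begin{proof}
We may assume $G\ne0$. A self-adjoint $A$ with $\pm A\le G^*G$ factors as $G^*\Theta G$, with $\Theta\in\N$ a contraction. Taking $A=\dot\D_t$ gives the first inequality.

Now take $A=A_t$. Let $I$ be a closed interval of length one, and $I'$ its closed $2\|G\|^2$-neighbourhood. Put $E=E_t(I)$ and $E'=E_0(I')$. We claim that
\begin{equation}\label{window}
\|GE\|_2\le2\|GE'\|_2 .
\end{equation}
After a translation, $I=[-\frac12,\frac12]$ and $I'=[-r,r]$ with $r=\frac12+2\|G\|^2$. Put $T=\D^{-1}(1-E')$ and $M=\D_tE$, so that $\|T\|\le1/r$ and $\|M\|\le1/2$. Then
$$
(1-E')E=T\D E=T(1-E')EM-TAE .
$$
Iteration gives $(1-E')E=-\sum_{m\ge0}T^{m+1}AEM^m$. Therefore $GE=GE'E+\Lambda(GE)$, where
$$
\Lambda(Z)=-\sum_{m\ge0}GT^{m+1}G^*\Theta ZM^m .
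$$
The map $\Lambda$ has norm at most $\|G\|^2/(r-\frac12)=\frac12$, both for the operator norm and for $\|\cdot\|_2$. The first bound gives $GE=\sum_{m\geq0}\Lambda^m(GE'E)$, and the second then gives \eqref{window}.

Apply \eqref{window} to $I=[n,n+1]$, square it, multiply by $\sup_If$, and sum over $n\in\mathbb Z$. We have $\sup_If\le f^\sharp$ on $I'$, and the intervals $I'$ have bounded overlap. The second inequality follows.
\end{proof}

\section{Examples in which the integral formula fails}\label{sec:ex}

In this section $\N=\B(\HH)$ and $\tau=\Tr$.

\subsection{A cancellation along dyadic intervals}

Both examples pass an error on to finer and finer scales. The idea is familiar from Anderson's construction of a rank one projection as a commutator of compact operators \cite{An}.

Let $\J_k$ be the set of the $2^k$ intervals $J=[\alpha_J,\beta_J]$ obtained by dividing $[0,2\pi]$ into equal parts. Let $\h_k$ have orthonormal basis $(e_J)_{J\in\J_k}$, and write $\Pi_k$ for the projection onto $\h_k$ in a direct sum of these spaces.

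Let $J',J''$ be the left and right halves of $J$. On the span of $e_J,e_{J'},e_{J''}$ choose a skew-adjoint $K_J$, with $\|K_J\|\le\pi$, such that conjugation by $e^{K_J}$ sends $\diag(x,y,z)$ to $\diag(z,x,y)$. In particular it sends
\begin{equation}\label{cycle}
\diag(\alpha_J,\beta_{J'},\beta_{J''})\quad\text{to}\quad\diag(\beta_J,\alpha_{J'},\alpha_{J''}).
\end{equation}
Put $K_k=\sum_{J\in\J_k}K_J$, which acts on $\h_k\oplus\h_{k+1}$.

\begin{example}\label{ex:cond}
On $\bigoplus_{k\ge0}\h_k$ let $\D$ vanish on $\h_0$, and let $\D e_J=\beta_Je_J$ otherwise. Conjugate $\D$ successively by $e^{sK_0},e^{sK_1},\dots$, where $s$ runs over $[0,1]$ at each step. Give step $k$ a time interval of length proportional to $2^{-k/2}$, with a fixed smooth parametrisation that is flat at both ends.

By \eqref{cycle}, step $k$ has speed $O(2^{-k/2})$, and we obtain an admissible path ending at $\D_1=\D+2\pi\Pi_0$. Each $\dot\D_t$ is the commutator of $\D_t$ with a finite rank operator. So $\Tr(f(\D_t)\dot\D_t)=0$ for all $t$ and all bounded Borel $f$. Yet $P_1(\lambda)-P_0(\lambda)$ is a rank one projection for $0<\lambda\le2\pi$. Thus, in Theorem \ref{thm:main} below, integrability of the trace norm cannot be weakened to integrability of the trace.
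\end{example}

\subsection{Approximation by products of exponentials}

To obtain a straight line path we need the following lemma. Its proof adapts the Fourier synthesis of pulse sequences \cite{PK}, and uses a rearrangement of eigenvalues that is standard in the study of commutators (see \cite{Fa}).

\begin{lemma}\label{lem:word}
Let $d\ge1$ be an integer and $0<\eps\le2^{-7d^2}$. Let $\gamma:\C\to M_n(\C)$ be entire, with $\gamma(0)=1$, $\gamma(\R)\subset SU(n)$, and $\|\gamma(t)-1\|\le\eps$ for $|t|\le3$. Then there are skew-adjoint $X_1,\dots,X_q$ such that $h(t)=e^{tX_1}\cdots e^{tX_q}$ satisfies
$$
h(1)=\gamma(1),\qquad\sum_l\|X_l\|\le C2^{-d},\qquad\sup_{0\le t\le1}\|h(t)-\gamma(t)\|\le C2^{-d}\eps .
$$
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
For $|t|\le3$ write $\log\gamma(t)=tY(t)$. Then $Y$ is holomorphic, $\|Y\|\le\eps$ by the maximum principle, and $Y(t)$ is traceless and skew-adjoint for real $t$.

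Put $\delta=8^{-d}$ and $w=\delta^{-1}\sin(\delta t)$. The inverse function maps the disc $|w|\le2$ into $|t|\le3$. So $Y=\sum_jY_jw^j$, with $Y_j$ traceless and skew-adjoint and $\|Y_j\|\le2^{-j}\eps$. For $0\le t\le1$ we have $0\le w\le1$, and therefore
\begin{equation}\label{taylor}
\Big\|\gamma(t)-1-t\sum_{j\le d}w^jY_j\Big\|\le C2^{-d}\eps .
\end{equation}

Diagonalise $-iY_j$, and order its eigenvalues so that all partial sums $s_l$ satisfy $|s_l|\le\|Y_j\|$. With $p_l$ the corresponding rank one projections, $Y_j=i\sum_{l<n}s_l(p_l-p_{l+1})$. Separating even and odd $l$ writes $Y_j$ as a sum of two skew-adjoint matrices of norm at most $\|Y_j\|$. Each of them anticommutes with some self-adjoint unitary.

Let $Z$ be such a matrix and $\sigma$ the unitary. Then
$$
\frac1{2\delta}\big(e^{i\delta t\sigma/2}Ze^{-i\delta t\sigma/2}-e^{-i\delta t\sigma/2}Ze^{i\delta t\sigma/2}\big)=w\,i\sigma Z ,
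$$
and $i\sigma Z$ is again skew-adjoint and anticommutes with $\sigma$. Apply this operation $j$ times to $(-i\sigma)^jZ$. It expresses $w^jZ$ as a sum of $2^j$ terms $e^{tL}Me^{-tL}$, where $L,M$ are skew-adjoint and independent of $t$, $\|L\|\le j\delta/2$ and $\|M\|=(2\delta)^{-j}\|Z\|$. Consequently
$$
\sum_{j\le d}w^jY_j=\sum_\nu e^{tL_\nu}M_\nu e^{-tL_\nu},\qquad
\sum_\nu\|L_\nu\|\le2^{d+1}d\delta,\qquad
m:=\sum_\nu\|M_\nu\|\le4\delta^{-d}\eps .
$$
The bound on $\eps$ gives $m\le4\cdot2^{-4d^2}$ and $m^2\le16\cdot2^{-d}\eps$.

Put $h_0(t)=\prod_\nu e^{tL_\nu}e^{tM_\nu}e^{-tL_\nu}$. For $0\le t\le1$ it differs from $1+t\sum_\nu e^{tL_\nu}M_\nu e^{-tL_\nu}$ by at most $m^2$. By \eqref{taylor}, $\|h_0(t)-\gamma(t)\|\le C2^{-d}\eps$. Choose a skew-adjoint $X$ with $e^X=h_0(1)^{-1}\gamma(1)$ and $\|X\|\le C2^{-d}\eps$. Then $h(t)=h_0(t)e^{tX}$ has the required properties.
\end{proof}

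\subsection{Constructing the spectral triple}

We use the following theorem of Bhatia, Davis and McIntosh \cite{BDM}. There is an absolute constant $c$ such that, if $U$ and $S$ are bounded normal operators whose spectra are at distance at least $d>0$, then
\begin{equation}\label{bdm}
\|Y\|\le c\,d^{-1}\|UY-YS\|\quad\text{for all bounded }Y.
\end{equation}

\begin{theorem}\label{thm:counter}
There are an odd spectral triple $(\A,\HH,\D)$, a unitary $u\in\A^\sim$ with $\Index(PuP)=1$, and a compact set $B\subset\R$ of positive Lebesgue measure, such that
$$
\chi_B\big(\D+tu[\D,u^*]\big)=0\quad\text{for all }t\in[0,1].
$$
In particular, \eqref{new} fails for $f=\chi_B$.
\end{theorem}

\begin{proof}
Fix a large even integer $k_0$. The constants $C$ below do not depend on $k_0$, $k$ or $t\in[0,1]$. Put $\h=\bigoplus_{k\ge k_0}\h_k$, $\Pi=\Pi_{k_0}$ and $\omega=2\pi2^{-k_0}$.

\emph{Step 1: an isospectral family of unitaries.}
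For $J\in\J_k$ let $Se_J=e^{i\alpha_J}e_J$ if $k$ is even, and $Se_J=e^{i\beta_J}e_J$ if $k$ is odd. Let $K^{\rm ev}$ and $K^{\rm odd}$ be the direct sums of the $K_k$ over even and odd $k\ge k_0$. Define
$$
W_t=e^{tK^{\rm odd}}e^{tK^{\rm ev}},\qquad g_t=W_tSW_t^*S^*.
$$
By \eqref{cycle}, conjugation by $W_1$ changes $\alpha_J$ to $\beta_J$ for $J\in\J_{k_0}$, and restores all other entries of $S$. So $g_1=e^{i\omega\Pi}$.

Put $c_k(t)=e^{tK_k}Se^{-tK_k}S^*$. Let $\gamma_k=c_k$ for odd $k$, and $\gamma_k(t)=e^{tK^{\rm odd}}c_k(t)e^{-tK^{\rm odd}}$ for even $k$. Then $\gamma_k$ is the identity off the finite dimensional space $\mathfrak g_k=\h_{k-1}\oplus\dots\oplus\h_{k+2}$, where $\h_{k_0-1}$ is omitted. On $\mathfrak g_k$ it has determinant one. Since $\|[K_k,S]\|\le C2^{-k}$, we have $\|\gamma_k(t)-1\|\le C2^{-k}$ for complex $|t|\le3$. Moreover
$$
g_t=\Gamma_0(t)\Gamma_2(t)\Gamma_1(t)\Gamma_3(t),\qquad\Gamma_r=\prod_{k\equiv r\ ({\rm mod}\ 4)}\gamma_k ,
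$$
and the factors of each $\Gamma_r$ act on mutually orthogonal spaces $\mathfrak g_k$.

\emph{Step 2: approximation.}
For large $k_0$, Lemma \ref{lem:word} applies to each $\gamma_k$ on $\mathfrak g_k$, with $\eps=C2^{-k}$ and $d=\lceil k^{1/3}\rceil$. Replace each $\gamma_k$ in the formula for $g_t$ by the resulting product of exponentials, and call the result $h_t$. Then $h_1=g_1$. Each $\Gamma_r$ maps $\h_k$ into the sum of the $\h_l$ with $|l-k|\le3$, so telescoping gives
$$
\|(h_t-g_t)\Pi_k\|\le C\eta_k,\qquad\eta_k=2^{-k-k^{1/3}}.
$$
Likewise $W_t$ maps $\h_k$ into the sum of the $\h_l$ with $|l-k|\le2$. Hence the unitary $U=W_t^*h_tSW_t$ satisfies
\begin{equation}\label{err}
\|(U-S)\Pi_k\|=\|(h_t-g_t)SW_t\Pi_k\|\le C\eta_k .
\end{equation}

\emph{Step 3: the set $B$.}
Let $B_0$ be the set of points of the unit circle which, for every $k\ge k_0$, have distance at least $2^{-k}k^{-2}$ from the $2^k$th roots of unity. It is closed, and its complement has length at most $\pi\sum_{k\ge k_0}k^{-2}<2\pi$. So $B=\{\lambda\in[0,2\pi]:e^{i\lambda}\in B_0\}$ is compact and has positive measure.

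Let $F=\chi_{B_0}(U)$. Then $U(F\Pi_k)-(F\Pi_k)S=F(U-S)\Pi_k$. Apply \eqref{bdm} to the restrictions of $U$ to $F\h$ and of $S$ to $\h_k$. Together with \eqref{err} this gives
$$
\|F\|\le\sum_{k\ge k_0}\|F\Pi_k\|\le C\sum_{k\ge k_0}k^22^{-k^{1/3}}<1
$$
for large $k_0$. Since $F$ is a projection, $F=0$. Thus
\begin{equation}\label{avoid}
\chi_{B_0}(h_tS)=0\qquad(0\le t\le1).
\end{equation}

\emph{Step 4: the straight line path.}
Let $\HH=L^2([0,1],\h)$. For a unitary $T$ on $\h$, let $\D^T$ be $-i\,d/dx$ with the boundary condition $\psi(1)=T\psi(0)$. Then $e^{i\D^T}=1\otimes T$. Put $\D=\D^S$.

Let $a$ be a bounded measurable function on $[0,1]$ whose values are self-adjoint operators on $\h$. Let $v_t(x)$ solve $v_t'=itv_ta$ with $v_t(0)=1$. Direct computation gives
\begin{equation}\label{gauge}
v_t(\D+ta)v_t^*=\D^{v_t(1)S}.
\end{equation}

We choose $a$ so that $v_t(1)=h_t$. Assign the four quarters of $[0,1]$, in order, to the residues $r=0,2,1,3$. On quarter $r$ put $a=\bigoplus_{k\equiv r}a_k$, with $a_k$ acting on $\mathfrak g_k$ as follows. If $e^{tX_1}\cdots e^{tX_q}$ is the product that replaces $\gamma_k$, divide the quarter into consecutive intervals of lengths $\ell_l$ proportional to $\|X_l\|$. On the $l$th interval put $a_k=-iX_l/\ell_l$. Then $v_t(1)=h_t$ and $\|a_k\|_\infty\le C2^{-k^{1/3}}$. By \eqref{avoid} and \eqref{gauge}, $\chi_B(\D+ta)=0$ for all $t\in[0,1]$.

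\emph{Step 5: the unitary and its index.}
Put $w(x)=v_1(x)^*e^{i\omega x\Pi}$. Since $v_1(1)=e^{i\omega\Pi}$, formula \eqref{gauge}, applied to $a$ and to $\omega\Pi$, gives $w(\D+\omega\Pi)w^*=\D+a$. The function $a$ is a uniform limit of step functions with finite rank values. So $w-1$ is a norm continuous function with compact values, and $(w-1)(\D+i)^{-1}$ is compact by Rellich's lemma. Also $\|w-1\|\le\|a\|_\infty+\omega<1$ for large $k_0$.

On $L^2([0,1],\h_{k_0})$ the operator $\D$ has an orthonormal basis of eigenvectors $\zeta_n$, $n\in\mathbb Z$, with eigenvalues $\omega n$. Let $u_0\zeta_n=\zeta_{n-1}$, and let $u_0$ be the identity on the orthogonal complement. Then $u_0\D u_0^*=\D+\omega\Pi$, the operator $(u_0-1)(\D+i)^{-1}$ is compact, and $\Index(Pu_0P)=1$.

Put $u=wu_0$. Then $u\D u^*=\D+a$, and $(u-1)(\D+i)^{-1}$ is compact. Hence the $*$-algebra $\A$ generated by $u-1$ gives a spectral triple, with $u[\D,u^*]=a$. Finally, $PwP$ is invertible on $P\HH$ and $(1-P)u_0P$ has rank one. Therefore $\Index(PuP)=\Index(Pu_0P)=1$.
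\end{proof}

\section{From the spectral shift function to the spectral flow formula}\label{sec:sf}

\subsection{Spectral flow and the index}

Let $P,Q\in\N$ be projections with $P-Q\in\K$. Then $QP:P\HH\to Q\HH$ is Breuer--Fredholm, with index
$$
\ind(P,Q)=\tau(P\wedge Q^\perp)-\tau(P^\perp\wedge Q).
$$
This index satisfies $\ind(P,Q)+\ind(Q,R)=\ind(P,R)$, and it vanishes if $\|P-Q\|<1$; see \cite{ASS,Ph,BCPRSW}. So it is constant when $P$ moves norm continuously through projections in $Q+\K$.

Fix an odd function $\psi\in\F$ that vanishes on $[-\frac12,\frac12]$ and has $\psi(1)=1$. Then
\begin{equation}\label{ass}
\ind(P,Q)=\tau\big(\psi(P-Q)\big).
\end{equation}
Indeed, as in \cite{ASS}, the operators $A=P-Q$ and $N=1-P-Q$ anticommute and satisfy $A^2+N^2=1$. So the sign of $N$ conjugates $A$ to $-A$ on the complement of $\ker(1-A^2)$.

\begin{definition}
For an admissible path and a level $\lambda$ with $P_1(\lambda)-P_0(\lambda)\in\K$, put
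$$
\sfl_\lambda(\D_0,\D_1)=\ind\big(P_1(\lambda),P_0(\lambda)\big).
$$
\end{definition}

If $\D_0-\lambda$ is Breuer--Fredholm, then Lemma \ref{lem:affine} shows that $P_t(\lambda)-P_0(\lambda)\in\K$ for all $t$. In that case $\sfl_\lambda$ is the spectral flow of $\D_t-\lambda$ in the sense of Phillips \cite{Ph}. It is also defined for the paths that come from the index pairing.

\begin{lemma}\label{lem:unitary}
Let $(\A,\HH,\D)$ be an odd semifinite spectral triple and $u\in M_n(\A^\sim)$ a unitary. Then $\D+tu[\D,u^*]$ is admissible. For every $\lambda\in\R$, the number $\sfl_\lambda(\D,u\D u^*)$ is defined and equals $\Index_\tau(PuP)$.
\end{lemma}

\begin{proof}
Multiplying $u$ on the right by a scalar unitary matrix changes neither $u\D u^*$ nor the index. So we may assume that $(u-1)(\D+i)^{-1}\in\K$. If $g$ is Borel and $|g(x)|\le C(1+|x|)^{-1}$, then $(u-1)g(\D)$ and $g(\D)(u^*-1)$ lie in $\K$. Hence $ug(\D)u^*-g(\D)\in\K$. Taking $g(x)=(x+i)^{-1}$ and using Lemma \ref{lem:affine} proves admissibility.

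Write $\chi_{[\lambda,\infty)}=\phi+g$, with $\phi\in\F$ and $g$ bounded and compactly supported. Lemma \ref{lem:affine} and the previous paragraph give $uP_0(\lambda)u^*-P_0(\lambda)\in\K$. The index of this pair is the index of $P_0(\lambda)uP_0(\lambda)$ on $P_0(\lambda)\HH$, which is that of $1+P_0(\lambda)(u-1)P_0(\lambda)$ on $\HH$. Changing $\lambda$ changes the last operator by an element of $\K$.
\end{proof}

\subsection{The statement of the main results}

\begin{theorem}\label{thm:main}
Let $\D_t$ be an admissible path. Let $f:\R\to[0,\infty)$ be bounded and lower semicontinuous, and put $\Omega=\{f>0\}$. Suppose that $Y_t=f(\D_t)^{1/2}\dot\D_tf(\D_t)^{1/2}$ satisfies
\begin{equation}\label{hyp}
\int_0^1\|Y_t\|_1\,dt<\infty .
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] There is a unique real $\xi\in L^1(\Omega,f\,d\lambda)$ such that, for all bounded Borel $g$,
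$$
\int_0^1\tau\big(g(\D_t)Y_t\big)\,dt=\int_\Omega g(\lambda)f(\lambda)\xi(\lambda)\,d\lambda .
$$
\item[(ii)] For almost every $\lambda\in\Omega$ with $P_1(\lambda)-P_0(\lambda)\in\K$, we have $\xi(\lambda)=\sfl_\lambda(\D_0,\D_1)$.
\item[(iii)] Suppose that a second admissible path with the same endpoints satisfies \eqref{hyp} for a second such function $\tilde f$. Then the corresponding function $\tilde\xi$ equals $\xi$ almost everywhere on $\Omega\cap\{\tilde f>0\}$.
\end{enumerate}
\end{theorem}

Part (iii) says that the one form is exact. No summability is required along any homotopy between the two paths. Theorem \ref{thm:main} and Lemma \ref{lem:unitary} immediately give the formula for the index pairing.

\begin{theorem}\label{thm:triple}
Let $(\A,\HH,\D)$ be any odd semifinite spectral triple and $u\in M_n(\A^\sim)$ a unitary. Let $\D_t$ be $\D+tu[\D,u^*]$, or any other admissible path from $\D$ to $u\D u^*$. If $f\ge0$ is bounded, lower semicontinuous and satisfies \eqref{hyp}, then $\xi=\Index_\tau(PuP)$ almost everywhere on $\Omega$. In particular
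$$
\int_0^1\tau\big(f(\D_t)^{1/2}\dot\D_tf(\D_t)^{1/2}\big)\,dt=\Index_\tau(PuP)\int_\R f(\lambda)\,d\lambda .
$$
If $\int f=\infty$, then the index and the left side both vanish.
\end{theorem}

The next three subsections prepare the proof of Theorem \ref{thm:main}.

\subsection{An approximate formula for the index}

Fix a nondecreasing $\vartheta\in\F$ that equals $0$ near $-\infty$ and $1$ near $+\infty$.

\begin{lemma}\label{lem:approx}
Let $S_0,S_1\in\N$ be self-adjoint with $S_1-S_0\in\LL^1$, and put $A=\vartheta(S_1)-\vartheta(S_0)$. Then
$$
\big|\tau(A)-\tau(\psi(A))\big|\le C\,\|(S_1+i)^{-1}-(S_0+i)^{-1}\|_1 ,
$$
where $C$ depends only on $\vartheta$ and $\psi$.
\end{lemma}

\begin{proof}
By \eqref{duh}, $A\in\LL^1$. Put $h_j=\vartheta(S_j)$, $m_j=h_j-h_j^2$ and $N=1-h_0-h_1$. Then $\|A\|,\|N\|\le1$ and
$$
AN+NA=2(m_1-m_0),\qquad A^2+N^2=1-2(m_0+m_1).
$$
Choose an odd $k\in C_c^\infty(\R)$ with $x-\psi(x)=(1-x^2)k(x)$ on $[-1,1]$, and write $k(x)=xl(x)$ with $l$ bounded. Then
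$$
A-\psi(A)=k(A)N^2+2\,l(A)A(m_0+m_1).
$$
Since $k(A)\in\LL^1$ and $k$ is odd,
$$
2\tau\big(k(A)N^2\big)=\tau\big((k(A)N-Nk(-A))N\big).
$$
By \eqref{duh}, this is at most $C\|AN+NA\|_1=2C\|m_1-m_0\|_1$ in absolute value. For the other term we use
$$
Am_0=(h_1m_1-h_0m_0)-h_1(m_1-m_0),\qquad Am_1=(h_1m_1-h_0m_0)-h_0(m_1-m_0).
$$
It remains to bound $\|m_1-m_0\|_1$ and $\|h_1m_1-h_0m_0\|_1$. The functions $\vartheta-\vartheta^2$ and $\vartheta^2-\vartheta^3$ lie in $C_c^\infty(\R)$, so \eqref{cayley} applies to both.
\end{proof}

\subsection{Trace class perturbations}

\begin{prop}\label{prop:trace}
Let $H_0,H_1\in\N$ be self-adjoint with $X=H_1-H_0\in\LL^1$. Put $Q_j(\lambda)=\chi_{[\lambda,\infty)}(H_j)$ and $\Delta(\lambda)=Q_1(\lambda)-Q_0(\lambda)$. For almost every $\lambda$ with $\Delta(\lambda)\in\K$,
$$
\xi_{H_1,H_0}(\lambda)=\ind\big(Q_1(\lambda),Q_0(\lambda)\big).
$$
\end{prop}

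\begin{proof}
\emph{Step 1: choice of $\lambda$.}
Let $(T_n)$ be dense in $\K$ for $\|\cdot\|_+$. Put $e_n=\chi_{(1/n,\infty)}(|X|)$ and $X_n=X(1-e_n)$. Then $r_n=\tau(e_n)$ is finite and $\|X_n\|_1\to0$. Define positive measures
$$
\nu_n(B)=\tau\big(|X_n|(\chi_B(H_0)+\chi_B(H_1))\big),
$$
and let $\nu_n'$ be the densities of their absolutely continuous parts. Since $\int\nu_n'\le2\|X_n\|_1$, Fatou's lemma gives $\inf_n\nu_n'=0$ almost everywhere. So almost every $\lambda$ has the following properties.
\begin{enumerate}
\item[(a)] It is a Lebesgue point of $\xi_{H_1,H_0}$ and of each function $\|\Delta(\cdot)-T_n\|_+$.
\item[(b)] For each $n$, $\int\eps\big((x-\lambda)^2+\eps^2\big)^{-1}d\nu_n(x)\to\pi\nu_n'(\lambda)$ as $\eps\downarrow0$. Also $\inf_n\nu_n'(\lambda)=0$.
\end{enumerate}
Fix such a $\lambda$ with $\Delta(\lambda)\in\K$. Approximating $\Delta(\lambda)$ by the $T_n$ and using (a), we get
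\begin{equation}\label{leb}
\lim_{\eps\downarrow0}\int_{-R}^R\|\Delta(\lambda+\eps x)-\Delta(\lambda)\|_+\,dx=0\qquad\text{for every }R>0.
\end{equation}
Put $S_j=(H_j-\lambda)/\eps$ and
$$
A_\eps=\vartheta(S_1)-\vartheta(S_0),\qquad Z_\eps=(S_1+i)^{-1}-(S_0+i)^{-1}.
$$
For smooth $\phi$ with bounded integrable derivative, the spectral theorem gives
$$
\phi(S_1)-\phi(S_0)=\int_\R\phi'(x)\Delta(\lambda+\eps x)\,dx .
$$
Since $\|\Delta\|\le1$, \eqref{leb} shows that this tends to $(\int\phi')\Delta(\lambda)$ in $\|\cdot\|_+$. In particular
\begin{equation}\label{meas}
\|A_\eps-\Delta(\lambda)\|_+\to0,\qquad\|Z_\eps\|_+\to0 .
\end{equation}

\emph{Step 2: $\|Z_\eps\|_1\to0$.}
With $z=\lambda-i\eps$ we have $Z_\eps=-\eps(H_1-z)^{-1}X(H_0-z)^{-1}$. Split it as $Z'+Z''$ according to $X=Xe_n+X_n$. The support of $Z'$ has trace at most $r_n$, so $\mu_{r_n+s}(Z_\eps)\le\mu_s(Z'')$. Hence
$$
\|Z_\eps\|_1\le\max(1,r_n)\|Z_\eps\|_++\|Z''\|_1 .
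$$
By the Cauchy--Schwarz inequality,
$$
\|Z''\|_1\le\eps\,\big\|(H_1-z)^{-1}|X_n|^{1/2}\big\|_2\,\big\||X_n|^{1/2}(H_0-z)^{-1}\big\|_2
\le\frac12\int\frac{\eps\,d\nu_n(x)}{(x-\lambda)^2+\eps^2}.
$$
So \eqref{meas} and (b) give $\limsup_{\eps\downarrow0}\|Z_\eps\|_1\le\frac\pi2\nu_n'(\lambda)$ for every $n$. The infimum of the right side is zero.

\emph{Step 3: passage to the limit.}
Choose $s\ge1$ with $\mu_s(\Delta(\lambda))<\frac14$. For small $\eps$,
$$
\mu_{s+1}(A_\eps)\le\mu_s(\Delta(\lambda))+\|A_\eps-\Delta(\lambda)\|_+<\tfrac12 .
$$
So $\psi(A_\eps)$ and $\psi(\Delta(\lambda))$ both have supports of trace at most $s+1$. By \eqref{duh} and \eqref{meas},
$$
\|\psi(A_\eps)-\psi(\Delta(\lambda))\|_1\le(2s+2)\|\psi(A_\eps)-\psi(\Delta(\lambda))\|_+\to0 .
$$
By \eqref{ass}, $\tau(\psi(A_\eps))$ therefore tends to $\ind(Q_1(\lambda),Q_0(\lambda))$. On the other hand, \eqref{krein} and (a) give
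$$
\tau(A_\eps)=\int\vartheta'(x)\,\xi_{H_1,H_0}(\lambda+\eps x)\,dx\to\xi_{H_1,H_0}(\lambda).
$$
The two limits agree by Lemma \ref{lem:approx} and Step 2.
\end{proof}

\subsection{Reduction to a trace class perturbation}

\begin{prop}\label{prop:reduce}
Let $\D_t$ be admissible. Let $J$ be a compact interval with
$$
\int_0^1\|E_t(J)\dot\D_tE_t(J)\|_1\,dt<\infty ,
$$
and let $J'$ be a compact interval in the interior of $J$. Then there are self-adjoint $H_0,H_1\in\N$ with $H_1-H_0\in\LL^1$, and a norm continuous path of unitaries $W_t\in1+\K$ with $W_0=1$, such that:
\begin{enumerate}
\item[(a)] $\chi_{[\lambda,\infty)}(H_j)=W_j^*P_j(\lambda)W_j$ for $\lambda\in J'$ and $j=0,1$;
\item[(b)] for all $\phi\in\F$ with $\phi'$ supported in the interior of $J'$,
$$
\tau\big(\phi(H_1)-\phi(H_0)\big)=\int_0^1\tau\big(\phi'(\D_t)E_t(J)\dot\D_tE_t(J)\big)\,dt .
$$
\end{enumerate}
\end{prop}

\begin{proof}
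\emph{Step 1: a bounded path.}
Choose a nondecreasing $\theta\in\F$ with $\theta(x)=x$ near $J$, and put $F_t=\theta(\D_t)$. This is a norm $C^1$ path in $\N$. By Lemma \ref{lem:affine}, $F_t-F_0\in\K$, so $\dot F_t\in\K$. The operators $F_t$ and $\D_t$ have the same spectral projections for subsets of $J$, and for the half-lines $[\lambda,\infty)$ with $\lambda\in J$. Writing $E=E_t(J)$, we have $E\dot F_tE=E\dot\D_tE$ by \eqref{flat}.

\emph{Step 2: quasi-adiabatic conjugation.}
Write $J=[a-\delta,b+\delta]$, with $\delta>0$ so small that $J'\subset(a,b)$. Choose a real Schwartz function $\rho$ with $\int\rho=1$ such that $x\mapsto\int\rho(s)e^{isx}ds$ is supported in $(-\delta,\delta)$. The function $w(s)=\chi_{[0,\infty)}(s)-\int_{-\infty}^s\rho$ is integrable, and its distributional derivative is the Dirac mass at $0$ minus $\rho$. Put
$$
L_t=\int_\R w(s)e^{isF_t}\dot F_te^{-isF_t}ds,\qquad M_t=\int_\R\rho(s)e^{isF_t}\dot F_te^{-isF_t}ds .
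$$
These integrals converge in norm and define norm continuous self-adjoint paths in $\K$. Integration by parts gives $i[F_t,L_t]=M_t-\dot F_t$.

Let $W_t$ solve $\dot W_t=iL_tW_t$ with $W_0=1$. It is a path of unitaries in $1+\K$. The path $\widetilde F_t=W_t^*F_tW_t$ has derivative $W_t^*M_tW_t$. So for $\phi\in\F$,
\begin{equation}\label{deriv}
\frac d{dt}\phi(\widetilde F_t)=W_t^*\,d\phi_{F_t}(M_t)\,W_t .
\end{equation}

\emph{Step 3: the derivative is trace class.}
Let $\phi'$ be supported in $(a,b)$. By the choice of $\rho$, we have $\chi_I(F_t)M_t\chi_{I'}(F_t)=0$ for intervals $I,I'$ at distance at least $\delta$. Hence
$$
M_t-EM_tE=E_-Y_-E_-+E_+Y_+E_+
$$
for some $Y_\pm\in\N$, where $E_-=\chi_{(-\infty,a]}(F_t)$ and $E_+=\chi_{[b,\infty)}(F_t)$. As $F_t$ is bounded, \eqref{flat} shows that $d\phi_{F_t}$ annihilates both terms on the right. Thus $d\phi_{F_t}(M_t)=d\phi_{F_t}(EM_tE)$, and
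$$
EM_tE=\int_\R\rho(s)e^{isF_t}E\dot\D_tE\,e^{-isF_t}ds .
$$
It follows that \eqref{deriv} has trace norm at most $C\|E\dot\D_tE\|_1$. When this is finite, its trace is
$$
\tau\big(\phi'(F_t)EM_tE\big)=\tau\big(\phi'(\D_t)E\dot\D_tE\big).
$$
Integrating in $t$, we find that $\phi(\widetilde F_1)-\phi(\widetilde F_0)\in\LL^1$, with trace equal to the right side of (b).

\emph{Step 4: conclusion.}
Choose a nondecreasing $\phi_0\in\F$ with $\phi_0'$ supported in $(a,b)$ and $\phi_0(x)=x$ near $J'$. Put $H_j=\phi_0(\widetilde F_j)$. Then $H_1-H_0\in\LL^1$ by Step 3, and (a) holds. If $\phi$ is as in (b), then $\phi\circ\phi_0=\phi$. So $\phi(H_j)=\phi(\widetilde F_j)$, and (b) follows from Step 3.
\end{proof}

\subsection{The spectral flow formula and the residue}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{hyp} and dominated convergence,
$$
\nu(B)=\int_0^1\tau\big(E_t(B)Y_t\big)\,dt
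$$
defines a finite real Borel measure carried by the open set $\Omega$. The left side of (i) is $\int g\,d\nu$.

Let $J\subset\Omega$ be a compact interval. By lower semicontinuity, $f$ is bounded away from zero on $J$. With $q=f^{-1/2}\chi_J$ we have $E_t(J)\dot\D_tE_t(J)=q(\D_t)Y_tq(\D_t)$. So Proposition \ref{prop:reduce} applies, for any compact interval $J'$ in the interior of $J$. Part (b) of that proposition and \eqref{krein} give
$$
\int\phi'f^{-1}\,d\nu=\int\phi'\,\xi_{H_1,H_0}\,d\lambda
$$
for every $\phi'\in C_c^\infty$ supported in the interior of $J'$. Hence $d\nu=f\,\xi_{H_1,H_0}\,d\lambda$ there. Countably many such interiors cover $\Omega$. This proves (i), with $\xi=\xi_{H_1,H_0}$ almost everywhere on $J'$.

Let $\lambda\in J'$ satisfy $P_1(\lambda)-P_0(\lambda)\in\K$. Then $W_t^*P_1(\lambda)W_t$ is a norm continuous path of projections in $P_0(\lambda)+\K$. By Proposition \ref{prop:reduce}(a), the projections $\chi_{[\lambda,\infty)}(H_1)$ and $\chi_{[\lambda,\infty)}(H_0)$ have compact difference, and their index is $\sfl_\lambda(\D_0,\D_1)$. So (ii) follows from Proposition \ref{prop:trace}.

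For (iii), let $I$ be a bounded open interval whose closure lies in $\Omega\cap\{\tilde f>0\}$. Follow the first path and then the reverse of the second, reparametrised so that the resulting loop is $C^1$. The loop is admissible and satisfies \eqref{hyp} for the function $\chi_I$. Part (i) assigns to it the function $\xi-\tilde\xi$ on $I$. Its endpoints coincide, so this function vanishes almost everywhere by (ii).
\end{proof}

Proposition \ref{prop:base} now gives a formula whose only hypothesis concerns the initial operator.

\begin{cor}\label{cor:gamma}
Let $(\A,\HH,\D)$ be an odd semifinite spectral triple and $u\in M_n(\A^\sim)$ a unitary. Put $V=u[\D,u^*]$ and $\D_t=\D+tV$. Suppose that for some $s>1$,
\begin{equation}\label{sum}
\tau\big(|V|^{1/2}(1+\D^2)^{-s/2}|V|^{1/2}\big)<\infty .
\end{equation}
Then for $\Re z\ge(s-1)/2$,
$$
\int_0^1\tau\big((1+\D_t^2)^{-\frac14-\frac z2}\,V(1+\D_t^2)^{-\frac14-\frac z2}\big)\,dt
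=\frac{\sqrt\pi\,\Gamma(z)}{\Gamma(z+\frac12)}\,\Index_\tau(PuP).
$$
\end{cor}

\begin{proof}
Take $G=|V|^{1/2}$ and $f(x)=(1+x^2)^{-s/2}$. Then $f^\sharp\le Cf$, so Proposition \ref{prop:base} gives \eqref{hyp}. Apply Theorem \ref{thm:triple} and Theorem \ref{thm:main}(i) with $g(x)=(1+x^2)^{(s-1)/2-z}$. Finally,
$$
\int_\R(1+x^2)^{-1/2-z}dx=\sqrt\pi\,\Gamma(z)/\Gamma(z+\tfrac12).\qedhere
$$
\end{proof}

Condition \eqref{sum} holds whenever $V(1+\D^2)^{-s/2}\in\LL^1$. To see this, put $e=\chi_{[-r,r]}(\D)$. Then
$$
\tau\big(|V|^{1/2}e(1+\D^2)^{-s/2}|V|^{1/2}\big)=\tau\big(|V|(1+\D^2)^{-s/2}e\big)\le\|V(1+\D^2)^{-s/2}\|_1 ,
$$
and we may let $r\to\infty$.

For a smoothly summable triple of spectral dimension $p$, the operator $V(1+\D_t^2)^{-s/2}$ lies in $\LL^1$ for all $s>p$ and all $t$ \cite[Section 4.3]{CGPRS}. Also, $\tau(ST)=\tau(TS)$ when both products lie in $\LL^1$ \cite{BrK}. So for $\Re z>(p-1)/2$ the integral in \eqref{old} equals the one in Corollary \ref{cor:gamma}. The factor $\sqrt\pi\,\Gamma(z)/\Gamma(z+\frac12)$ has residue one at $z=0$, and \eqref{old} follows.

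\begin{rems}
(1) Condition \eqref{sum} involves no higher commutators. For the Dirac operator on $\R^d$ it holds, for all $s>d$, whenever $u$ is Lipschitz, tends to $1$ at infinity and has integrable gradient.

(2) The affine space of \cite{CGPRS} consists of operators $\D+A$ for which $A(1+\D^2)^{-s/2}\in\LL^1$ for all $s>p$, and it is independent of the base point. By Lemma \ref{lem:affine} and Proposition \ref{prop:base}, Theorem \ref{thm:main} applies with $\Omega=\R$ to the segment between any two of its points. So $\xi$ defines a spectral flow for arbitrary endpoints in that space, at almost every level. It is additive under concatenation by (iii), and it agrees with the relative index in the sense of (ii).

(3) Compactness in (ii) cannot be weakened to the Fredholm property of the pair. Let $\D=-i\,d/dx$ on $L^2(\R)$, and $\D_t=\D+t\Phi'$ with $\Phi\in\F$, as in \cite{CGLPSZ}. Then $\D_t=e^{-it\Phi}\D e^{it\Phi}$, and integrating the kernel of $\Phi'f(\D)$ along the diagonal gives $\xi=\frac1{2\pi}\int\Phi'$. For small $\Phi$ we have $\|P_1(\lambda)-P_0(\lambda)\|<1$. The pair is then Fredholm with index zero, while $\xi$ need not vanish.

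(4) Under the hypotheses of \cite{CLPS}, the suspension $\mathbf D$ of the path $\D+tV$ satisfies
$$
\Tr\big(e^{-r\mathbf D^*\mathbf D}-e^{-r\mathbf D\mathbf D^*}\big)=\sqrt{r/\pi}\int_0^1\Tr\big(e^{-r\D_t^2}V\big)\,dt\qquad(r>0).
$$
When $V=u[\D,u^*]$ comes from a spectral triple, Theorem \ref{thm:triple} shows that this equals $\Index(PuP)$ for every $r$. In particular the Witten index of $\mathbf D$ exists and equals the Toeplitz index, whether or not $\mathbf D$ is Fredholm.
\end{rems}

\end{document}
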